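\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cd}{C^{\mathrm{d\text{-}CSIT}}}
\newcommand{\Cf}{C^{\mathrm{FB,d\text{-}CSIT}}}
\newcommand{\Cg}{C^{\mathrm{GFB,d\text{-}CSIT}}}
\newcommand{\Cp}{C^{\mathrm{p\text{-}CSIT}}}
\newcommand{\mi}[2]{\langle #1\,|\,#2\rangle}

\begin{document}
\title{Capacity Scaling of the $K$-User Interference Channel with Output Feedback and Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user single-antenna interference channel (IC) with i.i.d. Rayleigh fading is studied at an arbitrary fixed signal-to-noise ratio (SNR), with completely outdated channel state information at the transmitters (delayed CSIT). It is shown that output feedback changes the scaling law of the sum capacity. If each transmitter also observes the past outputs of its own receiver, the sum capacity is linear in $K$: as $K\to\infty$, every user obtains at least $1/6$ bit per channel use, whatever the SNR. If each transmitter observes the past outputs of all receivers, the capacity per user converges to exactly one nat. With delayed CSIT alone, the sum capacity is $O(K\log\log K/\log K)$, so the rate per user vanishes. The multiplicative gain of local output feedback over delayed CSIT is therefore unbounded. The coding scheme for local feedback combines repeated pairing of past channel states with coded multicasting. The converse without output feedback holds for arbitrary codes and uses entropy inequalities for sums of scaled copies of the codewords.
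\end{abstract}

\section{Introduction}
When transmitters know the current channel state, a fading interference network is not interference limited. Interference alignment gives the $K$-user interference channel (IC) $K/2$ degrees of freedom (DoF) \cite{CJ}. Ergodic alignment gives every user a rate that does not decay with $K$, at any signal-to-noise ratio (SNR) \cite{Nazer,JafarErg}. Under fast fading, however, the channel state information at the transmitters (CSIT) is out of date when it arrives. A basic problem is to find out how much of this linear growth can be recovered from information about the past alone.

Maddah-Ali and Tse \cite{MAT} showed that delayed CSIT gives a broadcast channel with $K$ antennas and $K$ users exactly $K/\eta_K$ DoF, where $\eta_K=1+\frac12+\dots+\frac1K$. Gains for distributed transmitters were found in \cite{Maleki,AGK1}. DoF of order $\sqrt K$ were later obtained for ICs with delayed CSIT in \cite{Castanheira}, and under secrecy constraints in \cite{Seif}.

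The receivers can also report their past outputs. Tandon, Mohajer, Poor and Shamai \cite{TMPS}, and independently Vaze and Varanasi \cite{VV}, asked whether this is of any use to transmitters that already have delayed CSIT. They determined the DoF region of the two-user MIMO IC with both resources. For some antenna configurations it is larger than the region with delayed CSIT alone, and it is the same for local and global output feedback. For $K$ single-antenna users with delayed CSIT, global feedback achieves $K/(1+\eta_K)$ DoF \cite{TMPSX}. The schemes designed for local feedback in \cite{AGK2} achieve at most $2$ DoF, as do the delayed versions of ergodic alignment in \cite{KC}.

All of these delayed-feedback results let the SNR tend to infinity with $K$ fixed. As emphasized in \cite{JafarErg}, such results do not determine how capacity grows with $K$ at a given SNR. Finite-SNR versions of the broadcast scheme of \cite{MAT} appear in \cite{VahidBC,He}, and two-user binary fading ICs with delayed CSIT and output feedback are treated in \cite{VahidIC}. We are not aware of a published capacity scaling law for the $K$-user IC in this setting.

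In this work we take up the question of \cite{TMPS,VV} for many users at a fixed SNR. Our main result is that local output feedback and delayed CSIT together give a sum capacity linear in $K$, whereas delayed CSIT alone cannot. A transmitter with delayed CSIT already learns $K^2$ channel coefficients per slot. Giving it one more number, the output of its own receiver, multiplies the sum capacity by a factor of order at least $\log K/\log\log K$. For global feedback we also find the exact limit of the capacity per user.

Several ingredients come from earlier work. Matching time slots by their channel states, and isolating a desired signal by a sign change, are the ideas of ergodic alignment \cite{Nazer}. Our delivery phase is the coded exchange of coded caching \cite{MN}, in the form used in device-to-device caching \cite{JCM} and coded distributed computing \cite{LMYA}. The scheme for global feedback follows the phases of \cite{MAT,TMPSX} and quantizes overheard signals, as in \cite{VahidBC,He}. The converse with feedback is a finite-SNR form of the degraded broadcast bound of \cite{MAT}. The converse without feedback uses elementary sumset-type inequalities for entropy (see \cite{KM}); sumset methods were applied to the IC in \cite{EO}.

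\section{$K$-User IC with Feedback and Delayed CSIT}
Transmitter $k$ has a message $W_k$ for Receiver $k$, for $k\in[K]=\{1,\dots,K\}$. The messages are independent and uniform. The outputs in slot $t$ are
\begin{align*}
Y_k(t)=\sum_{j=1}^K h_{kj}(t)X_j(t)+Z_k(t),\qquad k\in[K].
\end{align*}
We write $\bH(t)=[h_{kj}(t)]$ and $\bH^t=(\bH(1),\dots,\bH(t))$, and use superscripts in the same way for other sequences. Our assumptions are as follows:
\begin{itemize}
\item A1: All $h_{kj}(t)$ and $Z_k(t)$ are i.i.d. $\CN(0,1)$.
\item A2: A code of block length $n$ satisfies $\frac1n\sum_t\E|X_k(t)|^2\le P$ for every $k$.
\item A3: Receiver $k$ decodes from $(Y_k^n,\bH^n)$.
\end{itemize}
The sum capacity is the supremum of the sum rates achievable with vanishing error probability. It depends on what the encoders may use:
\begin{itemize}
\item Perfect CSIT, $\Cp$: $\;X_k(t)=f_{k,t}(W_k,\bH^t)$.
\item Delayed CSIT, $\Cd$: $\;X_k(t)=f_{k,t}(W_k,\bH^{t-1})$.
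\item Local output feedback and delayed CSIT, $\Cf$: $\;X_k(t)=f_{k,t}(W_k,Y_k^{t-1},\bH^{t-1})$.
\item Global output feedback and delayed CSIT, $\Cg$: $\;X_k(t)=f_{k,t}(W_k,Y_1^{t-1},\dots,Y_K^{t-1},\bH^{t-1})$.
\end{itemize}
These are the configurations of \cite{TMPS}. Rates are in bits, $\log$ is to base $2$, and $S=KP$ is the total power. The $k$th entry of a vector $a$ is $[a]_k$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $K\to\infty$ with $P$ fixed. Block lengths always tend to infinity first.

\section{Main Results and Discussion}
Our first theorem gives the scaling law with output feedback.
\begin{Theo}\label{T1}
For every $P>0$, the sum capacity with local feedback and delayed CSIT satisfies
\begin{align}
\Big(\frac16-o(1)\Big)K\;\le\;\Cf\;\le\;(\log e+o(1))K.\label{local}
\end{align}
With global feedback and delayed CSIT,
\begin{align}
\lim_{K\to\infty}\frac{\Cg}{K}=\log e,\label{global}
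\end{align}
that is, one nat per user per channel use.
\end{Theo}

The second theorem shows that linear scaling is impossible without output feedback.
\begin{Theo}\label{T2}
For every $P>0$,
\begin{align}
\Cd\le(16\log e+o(1))\,\frac{K\ln\ln K}{\ln K}.\label{delayed}
\end{align}
\end{Theo}

Together the theorems give $\Cf/\Cd=\Omega(\ln K/\ln\ln K)$. In contrast, passing from local to global feedback gains a factor of at most $6\log e+o(1)<9$. Thus we have
\begin{align*}
\Cd=o(K),\qquad \Cf=\Theta(K),\qquad \Cg=\Theta(K).
\end{align*}

For comparison, ergodic alignment \cite{Nazer} gives $\Cp\ge\frac K2\E\log(1+2P|h_{11}|^2)$. On the other hand, $\Cp/K$ is at most the capacity of a single fading link with power control, which tends to zero with $P$. The constants in Theorem~\ref{T1} do not depend on $P$. Hence, for any sufficiently small $P$ and all large $K$, local feedback with delayed CSIT is strictly better than perfect CSIT without feedback.

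Section~\ref{sec:coding} explains the coding scheme for local feedback, and Section~\ref{app:local} proves the lower bound in (\ref{local}). The achievability of (\ref{global}) is proved in Section~\ref{app:global}. The upper bounds of Theorem~\ref{T1} are proved in Section~\ref{app:conv1}, and Theorem~\ref{T2} in Section~\ref{app:conv2}.

\section{Coding for the $K$-User IC with Local Feedback and Delayed CSIT}\label{sec:coding}
This section describes the scheme informally, starting from two small examples. The complete analysis is in the Appendix.

\subsection{Merging Two Requests}
A \emph{request} is a pair $(A,u)$. The matrix $A$ is known to all terminals, each entry of the vector $u$ is held by a different transmitter, and Receiver $k$ wants $[Au]_k$.

Consider two requests $(A,u)$ and $(A',u')$. Suppose that $u$ is sent in a slot whose channel turns out to be $A'$, and $u'$ in a slot whose channel turns out to be $A$. With $v=u+u'$,
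\begin{align*}
Au=Av-Au',\qquad A'u'=A'v-A'u.
\end{align*}
The receivers have already observed the subtracted terms, up to noise. So both requests now concern the single vector $v$, whose entries the transmitters can form without cooperating.

If there are many requests, and their matrices have the same law as the channel, almost all of them can be paired in this way \emph{after} transmission. Delayed CSIT is therefore enough. The step can be repeated. After $\log J$ rounds, each costing one slot per request, there are $J$ times fewer vectors, and the accumulated noise has variance about $J$.

\subsection{A Coded Exchange Among Three Users}
Suppose that merged vectors $v_1,v_2,v_3$ have been quantized, and that $v_k$ has been delivered to the two receivers other than $k$. By local feedback, the corresponding two transmitters know $v_k$ as well. Receiver $k$ still needs a bit string $F_k$ computed from $v_k$. Split it into halves $F_{k,l}$, $l\ne k$. Transmitters $1$, $2$ and $3$ multicast
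\begin{align*}
F_{2,1}\oplus F_{3,1},\qquad F_{1,2}\oplus F_{3,2},\qquad F_{1,3}\oplus F_{2,3},
\end{align*}
respectively. Each receiver cancels the terms it can compute and obtains its string. If every vector is stored at $g-1$ users, every multicast bit serves $g-1$ receivers. Such storage is affordable once merging has reduced the number of vectors by a factor much larger than $g$.

\subsection{Combining the Two Steps}
The transmitters first send fresh symbols $w$. Through feedback, they hold the entries of the output vector $y$. Recovering $w$ from $y$ is a linear operation, and we write it as the sum of two requests with Gaussian matrices. The requested quantities have power of order $K$. We merge up to $J\approx K^{2/3}$, which leaves an SNR of about $K^{1/3}$, or $\frac13\log K$ bits per symbol. For the two requests this takes $\frac43\log K$ slots.

The coded exchange with $g\approx K^{2/3}$ then leaves only $K^{1/3}$ simultaneous multicast streams. There are now so few streams that merging can be carried to the end, and each stream runs at one bit per slot. The exchange takes $\frac23\log K$ slots. In total, each user receives $\frac13\log K$ bits in $2\log K$ slots.

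{\bf Remark 1}: Merging alone does not give this result. Continuing up to $J\approx K$ would make the merged vectors few enough to broadcast, but the noise would then be as strong as the signal. The coded exchange makes the traffic digital before this happens.

{\bf Remark 2}: Output feedback is used in two places. It spreads each information symbol over all $K$ transmitters, and it lets users forward functions of the stored vectors. Merging and multicasting use only delayed CSIT.

\section{Conclusions}
At any fixed SNR, the sum capacity of the $K$-user Rayleigh fading IC with delayed CSIT is linear in $K$ with local output feedback and sublinear without it. With global feedback the capacity per user tends to one nat. The benefit of output feedback found for two users in \cite{TMPS,VV} thus becomes an unbounded factor in large networks, even with single antennas.

We have not determined the constant for local feedback, which lies between $1/6$ and $\log e$, or the exact order of $\Cd$. The results are asymptotic, and the schemes use very long blocks and noiseless feedback.

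\section{Appendix}
We use three conventions in the coding schemes.
\begin{itemize}
\item All terminals share unlimited common randomness. They can obtain it from $\bH(1)$ by leaving the first slot idle. Every random codebook is drawn afresh from this randomness. Hence expected power and error probability do not depend on the messages sent.
\item Only the total power $S$ needs to be checked. Time sharing over all relabelings of the users equalizes powers and rates, and preserves the sum rate.
\item It suffices to make the symbol error probability small. Suppose that a protocol of $n$ slots carries $N$ i.i.d. uniform $q$-ary symbols from each sender, with average symbol error probability at most $p$ at each intended receiver. Independent repetitions of the protocol form a memoryless channel. By Fano's inequality and random coding with i.i.d. uniform codewords, every sender achieves the rate
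\begin{align}
\frac Nn\big((1-p)\log q-1\big).\label{outer}
\end{align}
\end{itemize}
We also recall that there is a zero-mean square QAM constellation with average power at most $P'$, minimum distance $d$, and $\lfloor\sqrt{P'}/d\rfloor^2$ points.

\subsection{Coding Scheme: Local Feedback}\label{app:local}
Let $\Gamma$ be the largest power of two with $\Gamma^3\le K$. After discarding fewer than $\Gamma$ users, we may assume that $g=K/\Gamma$ is an integer. Throughout, $K$ is sufficiently large.

\subsubsection{Merging requests}
Fix $D\le K$ transmitters, called senders, and a set $\mathcal R$ of receivers.

\begin{Lem}\label{L:merge}
Let $J=2^s\le K$. Let $(A_\nu,u_\nu)$, $\nu\in[N]$, be i.i.d. requests, independent of all future channels and noise, such that
\begin{itemize}
\item $A_\nu\in\mathbb C^{\mathcal R\times D}$ has i.i.d. $\CN(0,1)$ entries and is known to all terminals; and
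\item sender $i$ knows $[u_\nu]_i$, $\;\E[u_\nu|A_\nu]=0$, and $\E\|u_\nu\|^2\le S$.
\end{itemize}
For all large $N$, a protocol with $sN$ slots and average total power at most $S$ produces
\begin{itemize}
\item disjoint $J$-element subsets of $[N]$, called bundles, known to all terminals;
\item for each bundle $\cB$, a vector $\hat v_\cB$ whose $i$th entry is known to sender $i$ and is described by a word of at most $9\log K$ bits; and
\item numbers $\xi_{\nu,k}$ known to Receiver $k$.
\end{itemize}
For each $k\in\mathcal R$ and a uniformly random $\nu$, with probability at least $1-10/\ln^2K$ the index $\nu$ lies in a bundle $\cB$ and
\begin{align}
\big|[A_\nu\hat v_\cB]_k-\xi_{\nu,k}-[A_\nu u_\nu]_k\big|\le\sqrt J\ln K.\label{merge}
\end{align}
\end{Lem}

\begin{IEEEproof}
Partition $\mathbb C^{\mathcal R\times D}$ into countably many cubes of Frobenius diameter at most $\rho=1/(J\sqrt S)$. For a list $\alpha$ of cubes, let $p(\alpha)$ be the product of their Gaussian probabilities.

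A level-$i$ bundle $\cB$ is an ordered list of $2^i$ indices, and we put $v_\cB=\sum_{\nu\in\cB}u_\nu$. Its \emph{label} is the list of cubes containing the matrices $A_\nu$, $\nu\in\cB$. The level-$0$ bundles are the singletons. Round $i=0,\dots,s-1$ is allotted $N$ slots and proceeds as follows.
\begin{enumerate}
\item For each level-$i$ bundle, the senders transmit $2^{-i/2}v_\cB$ in $2^i$ slots. The bundle has \emph{type} $(\alpha,\beta)$ if its label is $\alpha$ and the $\mathcal R\times D$ channel matrices of these slots lie in the list of cubes $\beta$.
\item A common fair coin marks each bundle as left or right.
\item For every $(\alpha,\beta)$, left bundles of type $(\alpha,\beta)$ are paired, in a fixed order, with right bundles of type $(\beta,\alpha)$ until one kind runs out. Each pair is concatenated into a level-$(i+1)$ bundle with label $\alpha\beta$. Unpaired bundles are dropped.
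\end{enumerate}
The bundles of the statement are those of level $s$.

\emph{Few requests are dropped.} Let $N_i(\alpha)$ count the level-$i$ bundles with label $\alpha$. We claim that $2^iN_i(\alpha)/N\to p(\alpha)$ in probability as $N\to\infty$. For $i=0$ this is the law of large numbers. Assume it for $i$. The channels and coins of round $i$ are independent of the past. So both counts in step 3, multiplied by $2^i/N$, tend to $p(\alpha)p(\beta)/2$. Their minimum is $N_{i+1}(\alpha\beta)$, which proves the claim for $i+1$. Since $\sum_\alpha p(\alpha)=1$, the expected fraction of dropped requests is at most $1/\ln^2K$ for large $N$.

\emph{Power.} The bundles are determined by the matrices $A_\nu$, the channels of the $s$ rounds and the coins. Given these, the $u_\nu$ are independent with mean zero. Hence the expected energy of each round is
\begin{align}
\E\sum_{\cB}\|v_\cB\|^2\le\sum_{\nu}\E\|u_\nu\|^2\le NS.\label{energy}
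\end{align}

\emph{Side information.} Let $\nu$ lie in the final bundle $\cB$, and let $\cB_i$ be the bundle with which the level-$i$ bundle of $\nu$ was paired. Then $v_\cB=u_\nu+\sum_{i<s}v_{\cB_i}$. By the pairing rule, one of the slots of $\cB_i$ had a channel matrix $H_i$ in the same cube as $A_\nu$. Receiver $k$ multiplies its output in that slot by $2^{i/2}$ and sums over $i$, obtaining
\begin{align*}
\xi_{\nu,k}=[A_\nu(v_\cB-u_\nu)]_k+e_1+e_2,\qquad
e_1=\sum_{i<s}2^{i/2}z_i,\qquad e_2=\sum_{i<s}[(H_i-A_\nu)v_{\cB_i}]_k.
\end{align*}
Here the $z_i$ are noise samples, which are independent of the pairing. Take $\nu$ uniform, and set all errors to zero if $\nu$ was dropped. Then $\E|e_1|^2\le J-1$. Moreover $|e_2|^2\le\rho^2J\sum_{\mu\in\cB}\|u_\mu\|^2$, so $\E|e_2|^2\le\rho^2J^2S=1$.

\emph{Quantization.} To form $\hat v_\cB$, each sender rounds the real and imaginary parts of its entry of $v_\cB$ to the nearest multiple of $K^{-2}$ in $[-K^2,K^2]$. This needs at most $9\log K$ bits. By (\ref{energy}), the bundle of a uniform $\nu$ has $\|v_\cB\|>K^2$ with probability at most $JS/K^4\le P/K^2$. Outside this event, $\|\hat v_\cB-v_\cB\|^2\le D/K^4$, and the error $e_3=[A_\nu(\hat v_\cB-v_\cB)]_k$ has second moment at most $D^2/K^4\le1$.

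The left side of (\ref{merge}) equals $|e_3-e_1-e_2|$. By Markov's inequality, the total failure probability is at most
\begin{align*}
\frac1{\ln^2K}+\frac P{K^2}+\frac{3(J+1)}{J\ln^2K}\le\frac{10}{\ln^2K}.
\end{align*}
\end{IEEEproof}

\subsubsection{Multicasting to large groups}
\begin{Lem}\label{L:multi}
Suppose that, for every set $\cG$ of $g$ users and every $l\in\cG$, Transmitter $l$ has a message for all receivers in $\cG$. Suppose that these messages have equal lengths, and $b$ bits in total. As $b\to\infty$, they can be delivered with vanishing error probability in $(1+o(1))b/\Gamma$ slots, with average total power at most $S$.
\end{Lem}

\begin{IEEEproof}
Partition the users into $\Gamma$ groups of size $g$, and choose one sender in each. We show that all senders can simultaneously multicast to their groups at rate $1-o(1)$. Time sharing over all relabelings serves every pair $(l,\cG)$ equally, which gives the lemma.

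Use a QAM constellation with power at most $S/\Gamma$ and minimum distance $d=\sqrt\Gamma\ln^3K$. It has $K^{1/3-o(1)}$ points. In slot $\nu\in[N]$, the senders transmit a vector $w_\nu$ of $\Gamma$ independent uniform symbols. Let $H_\nu$ be the $K\times\Gamma$ channel matrix of this slot, and let $\gamma(k)$ be the group of user $k$. Form $A_\nu$ from $H_\nu$ by negating the entries in the positions $(k,\gamma(k))$. The entries of $A_\nu$ are again i.i.d. $\CN(0,1)$, and the output of Receiver $k$ satisfies
\begin{align}
Y_k(\nu)-[A_\nu w_\nu]_k=2h\,[w_\nu]_{\gamma(k)}+Z_k(\nu),\label{flip}
\end{align}
where $h$ is the $(k,\gamma(k))$ entry of $H_\nu$.

Apply Lemma~\ref{L:merge} to the requests $(A_\nu,w_\nu)$ with $D=J=\Gamma$. The resulting words contain at most $9N\log K$ bits. The senders broadcast them to all receivers, one sender at a time, with power $S$. Any rate below $\E\log(1+S|h_{11}|^2)=(1+o(1))\log K$ is reliable, so $10N$ slots suffice.

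Receiver $k$ now substitutes $[A_\nu\hat v_\cB]_k-\xi_{\nu,k}$ for $[A_\nu w_\nu]_k$ in (\ref{flip}). With probability $1-o(1)$ we have (\ref{merge}), $|Z_k(\nu)|\le\sqrt\Gamma\ln K$ and $|h|\ge1/\ln K$. The receiver then knows its symbol to within $\sqrt\Gamma\ln^2K<d/2$, and decodes it correctly. By (\ref{outer}), the rate is
\begin{align*}
\frac{(1/3-o(1))\log K}{\log\Gamma+11}=1-o(1).
\end{align*}
\end{IEEEproof}

\subsubsection{Proof of the lower bound in (\ref{local})}
Fix $\epsilon\in(0,1)$. The first $K'=\lfloor(1-\epsilon)K\rfloor$ users are \emph{active} and have $N$ symbols each. All $K$ users help to deliver them. Let $J$ be the power of two with $g\ln K\le J<2g\ln K$, so that $J=K^{2/3+o(1)}$. The symbols are uniform on a QAM constellation with power at most $P$ and minimum distance $d=\sqrt{J/K}\,\ln^2K$. It has $K^{1/3-o(1)}$ points.

{\bf Phase 1 (fresh symbols).} The active users send their symbols in $N$ slots. In one such slot, write the vector of all $K$ outputs as $y=Gw+z$, where $G$ is $K\times K'$. Put $u=y/\sqrt{2K}$. By local feedback, Transmitter $j$ knows $[u]_j$. Also $\E[u|G]=0$ and $\E\|u\|^2\le(S+1)/2\le S$.

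By the Bai--Yin theorem \cite[Thm.~5.11]{BS}, the smallest and largest eigenvalues of $G^*G/K$ converge to $(1\mp\sqrt{1-\epsilon})^2$. Hence, with $\kappa=\epsilon^2/5$, the event $\mathcal E$ that all eigenvalues of $G^*G$ lie in $[\kappa K,5K]$ has probability $1-o(1)$. Define
\begin{align*}
\Phi_\pm=f_\pm(G^*G),\qquad f_\pm(x)=\exp\big(\pm\mathrm i\arccos\min\{1,\kappa K/x\}\big),\qquad A^\pm=\Phi_\pm G^*.
\end{align*}
The matrices $\Phi_\pm$ are unitary and commute with $G^*G$. We need three facts.
\begin{itemize}
\item Each of $A^+$ and $A^-$ has i.i.d. $\CN(0,1)$ entries. Indeed, $G=U(G^*G)^{1/2}$, where $U$ is a uniformly distributed isometry independent of $G^*G$. Then $(A^\pm)^*=U\Phi_\pm^*(G^*G)^{1/2}$. Given $G^*G$, the isometry $U\Phi_\pm^*$ is again uniform, so $(A^\pm)^*$ has the law of $G$.
\item On $\mathcal E$ we have $\Phi_++\Phi_-=2\kappa K(G^*G)^{-1}$, and therefore
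\begin{align}
A^+u+A^-u=\kappa\sqrt{2K}\,w+z',\qquad z'=(A^++A^-)z/\sqrt{2K}.\label{invert}
\end{align}
Here $\E|[z']_k|^2\le2$.
\item On $\mathcal E$ we have $\|A^\pm u\|^2\le5K\|u\|^2$. By symmetry among the active users, $\E\big[|[A^\pm u]_k|^2\mathbf 1_{\mathcal E}\big]\le5KS/K'=O(K)$. So for each active $k$, with probability $1-o(1)$,
\begin{align}
|[A^\pm u]_k|\le\sqrt K\ln K.\label{range}
\end{align}
\end{itemize}

{\bf Phase 2 (merging).} Apply Lemma~\ref{L:merge}, with $D=K$ and $\mathcal R=[K']$, once to the requests $(A_\nu^+,u_\nu)$ and once to the requests $(A_\nu^-,u_\nu)$. This takes $2N\log J$ slots and gives at most $2N/J$ bundles in all.

{\bf Phase 3 (storage).} Assign to each bundle $\cB$ an independent uniformly random set $\cT_\cB$ of $g-1$ users. Each Transmitter $j$ multicasts its word of $\hat v_\cB$ to a set $\cG$ of $g$ users. If $j\notin\cT_\cB$, take $\cG=\cT_\cB\cup\{j\}$. Otherwise add a uniformly random outside user to $\cT_\cB$. In both cases $j\in\cG$.

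By symmetry, all pairs $(j,\cG)$ with $j\in\cG$ have the same expected load. By the law of large numbers, with probability tending to one as $N\to\infty$, the loads fit into messages of equal length with $20NK\log K/J$ bits in total. Here and below, an overflow counts as an error. By Lemma~\ref{L:multi}, this phase takes
\begin{align*}
(20+o(1))\frac{Ng\log K}{J}=O(N)
\end{align*}
slots. Afterwards every receiver in $\cT_\cB$ knows $\hat v_\cB$. So does its transmitter, which has the same outputs and channel states and runs the same decoder.

{\bf Phase 4 (coded exchange).} Consider a request $(A,u)$ in a bundle $\cB$, and an active user $k$. Let $\sqrt J(a_1+\mathrm ia_2)$, with $a_1,a_2\in\mathbb Z$, be the grid point nearest to $[A\hat v_\cB]_k$. The \emph{digest} of this request for user $k$ is $(a_1,a_2)$ reduced modulo $q=\lceil7\sqrt{K/J}\ln K\rceil$; this is scalar Wyner--Ziv binning \cite{WZ}. A digest has
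\begin{align*}
\lambda=2\lceil\log q\rceil=(1/3+o(1))\log K
\end{align*}
bits. Every user in $\cT_\cB$ can compute it.

For each set $\cG$ of $g$ users and each $k\in\cG$, let $F(\cG,k)$ be the concatenation of the digests for user $k$ from all bundles with $\cT_\cB=\cG\setminus\{k\}$. It is empty if $k$ is inactive. By the law of large numbers, these strings can be padded to a common length
\begin{align*}
f=(1+o(1))\,2N\lambda\Big/\binom K{g-1}.
\end{align*}
Split $F(\cG,k)$ into $g-1$ equal parts $F_l(\cG,k)$, indexed by $l\in\cG\setminus\{k\}$. Transmitter $l\in\cG$ multicasts to $\cG$ the string
\begin{align*}
\bigoplus_{k\in\cG\setminus\{l\}}F_l(\cG,k).
\end{align*}
Every user in $\cG\setminus\{k\}$ knows $F(\cG,k)$. So Transmitter $l$ can form this sum, and Receiver $k$ can cancel all terms except its own. Receiver $k$ thereby obtains its digests for all bundles with $k\notin\cT_\cB$. It computes the remaining ones itself.

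The total number of multicast bits is
\begin{align*}
\binom Kg\frac{gf}{g-1}=(1+o(1))\,2N\lambda\,\frac{K-g+1}{g-1}=(2+o(1))N\lambda\Gamma.
\end{align*}
By Lemma~\ref{L:multi}, this phase takes $(2+o(1))N\lambda$ slots.

{\bf Decoding at Receiver $k$.} Pick one of the $N$ symbols uniformly. With probability $1-o(1)$, all of the following hold: Phases 3 and 4 succeed, $\mathcal E$ occurs, $|[z']_k|\le\sqrt J\ln K$, and both requests satisfy (\ref{merge}) and (\ref{range}).

For either request, let $\theta^\pm$ be the grid point of Phase 4 and $\xi^\pm$ the side information from Lemma~\ref{L:merge}. Then
\begin{align*}
\big|\theta^\pm-\xi^\pm-[A^\pm u]_k\big|\le2\sqrt J\ln K,\qquad\text{and hence}\qquad|\theta^\pm-\xi^\pm|\le3\sqrt K\ln K.
\end{align*}
Distinct grid points with the same digest are at least $q\sqrt J\ge7\sqrt K\ln K$ apart. So the receiver finds $\theta^\pm$ as the point nearest to $\xi^\pm$ with the given digest. By (\ref{invert}),
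\begin{align*}
\big|(\theta^+-\xi^+)+(\theta^--\xi^-)-\kappa\sqrt{2K}\,[w]_k\big|\le5\sqrt J\ln K.
\end{align*}
The possible values of $\kappa\sqrt{2K}\,[w]_k$ are at least $\kappa\sqrt{2J}\ln^2K$ apart. For large $K$ the symbol is therefore decoded correctly.

{\bf Rate.} Every phase has average total power at most $S$. The number of slots is
\begin{align*}
N+2N\log J+O(N)+(2+o(1))N\lambda=(2+o(1))N\log K.
\end{align*}
By (\ref{outer}), each active user achieves the rate $1/6-o(1)$. Hence $\liminf_K\Cf/K\ge(1-\epsilon)/6$. Letting $\epsilon\to0$ proves the lower bound in (\ref{local}).

\subsection{Coding Scheme: Global Feedback}\label{app:global}
The scheme of \cite{MAT} has $K$ phases, so a fixed relative loss in each phase would destroy the rate. We avoid such a loss by quantizing and hashing the \emph{noiseless} outputs, and correcting for the noise separately.

Fix $\Delta\ge1$, and let $Q(a)=(\lfloor\mathrm{Re}\,a/\Delta\rfloor,\lfloor\mathrm{Im}\,a/\Delta\rfloor)$. Let $\delta$ be the entropy of $Q(\theta+z)$, where $\theta$ is uniform on the square $Q^{-1}(0,0)$ and $z\sim\CN(0,1)$ is independent of it. Each coordinate of $Q(\theta+z)$ is an integer whose mean absolute value is at most $1/\Delta$. Hence $\delta\to0$ as $\Delta\to\infty$. Put $r=\log(S/\Delta^2)-3$.

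We need one estimate. For a $u\times K$ matrix $G$ with i.i.d. $\CN(0,1)$ entries and $1\le u\le K$,
\begin{align}
\E\log\det(GG^*)\ge\log e\sum_{i=0}^{u-1}\big(\ln(K-i)-1\big)\ge u(\ln K-2)\log e>u(\log K-3).\label{det}
\end{align}
The first step holds because the determinant is a product of Gamma variables with shapes $K,\dots,K-u+1$, and the natural logarithm of a Gamma variable with shape $m\ge1$ has mean at least $\ln m-1$. The second step follows from $\sum_{i<u}\ln(K-i)\ge\frac uK\ln K!\ge u(\ln K-1)$.

\begin{Lem}\label{L:digit}
Let $d\in[K]$ and $\zeta>0$. Suppose that all transmitters know a message of $N(dr-\zeta)$ bits. After $N$ slots with global feedback and delayed CSIT, they can all compute strings $\tau_1,\dots,\tau_K$ of $\lfloor Nr\rfloor$ bits and corrections $c_1,\dots,c_K$ of at most $N(\delta+\zeta)$ bits, such that with probability tending to one as $N\to\infty$:
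\begin{itemize}
\item[(a)] Receiver $l$ recovers $\tau_l$ from its outputs and $c_l$;
\item[(b)] the message can be recovered from the channel states and any $d$ of the strings $\tau_l$.
\end{itemize}
\end{Lem}

\begin{IEEEproof}
Use a codebook with i.i.d. $\CN(0,PI_K)$ letters. Let $q_l(t)=Q([\bH(t)X(t)]_l+\theta_l(t))$, where the dithers $\theta_l(t)$ are independent copies of $\theta$. Let $\tau_l$ be the value at $q_l^N$ of a uniformly random function, chosen independently for each $l$.

The differences $Q(Y_l(t)+\theta_l(t))-q_l(t)$ are i.i.d. over $t$ with entropy $\delta$, and the transmitters know them. Let $c_l$ be a fixed-length source encoding of these differences. This proves (a).

For (b), let $H_U(t)$ consist of the rows of $\bH(t)$ in a set $U$. Condition on the channels, the dithers and the transmitted codeword. By bounding the Gaussian density, another codeword gives the same $q_l^N$ for all $l\in U$ with probability at most
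\begin{align*}
\prod_{t=1}^N\frac{\Delta^{2|U|}}{(\pi P)^{|U|}\det(H_U(t)H_U(t)^*)}.
\end{align*}
By (\ref{det}) and the law of large numbers, with probability tending to one this is at most $2^{-N|U|r}$ for every $U$. Fix $d$ users, and sum over the subset $U$ of them on which the quantized sequences agree. A wrong codeword gives the same $d$ strings with probability at most
\begin{align*}
\sum_U2^{-N|U|r}\,2^{-(d-|U|)\lfloor Nr\rfloor}\le4^d\,2^{-Ndr}.
\end{align*}
A union bound over the wrong codewords and the sets of $d$ users proves (b).
\end{IEEEproof}

{\bf Encoding.} Each user has $b$ bits, where $b\to\infty$. In Phase 0 all users transmit simultaneously. Every transmitter observes all $K$ outputs, so it is the receiver of a $K$-antenna multiple-access channel. By (\ref{det}), the symmetric capacity of this channel exceeds $\log S-3\ge r$. After $b/r$ slots, all transmitters know all messages.

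In Phase $j=1,\dots,K$, each set $\cA$ of $j$ users has a common message of $b_j$ bits. Those of Phase 1 are the users' messages, so $b_1=b$. The message of $\cA$ is sent by Lemma~\ref{L:digit} with $d=K-j+1$, in $N_j=b_j/(dr-\zeta)$ slots. Call the resulting strings $\tau_l^{\cA}$. For a set $\cA'$ of $j+1$ users with smallest element $l_0$, the next message consists of the $j$ strings
\begin{align*}
\tau_{l_0}^{\cA'\setminus\{l_0\}}\oplus\tau_l^{\cA'\setminus\{l\}},\qquad l\in\cA'\setminus\{l_0\}.
\end{align*}
Thus $b_{j+1}=jN_jr$, up to rounding.

{\bf Decoding at Receiver $k$.} Suppose that the receiver has all its corrections, so that it knows $\tau_k^\cA$ for every $\cA$. It decodes the messages of all sets $\cA\ni k$ by downward induction on $j=|\cA|$. For each $l\notin\cA$, it knows the message of $\cA'=\cA\cup\{l\}$ and the string $\tau_k^{\cA'\setminus\{k\}}$. These give $\tau_l^\cA$. Together with $\tau_k^\cA$, it has $K-j+1$ strings, which determine the message of $\cA$.

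{\bf Rate.} Phase $j$ takes $T_j=\binom KjN_j$ slots. In the limit $\zeta\to0$, we have $T_1=b/r$ and $T_{j+1}/T_j=j/(j+1)$. A block therefore has length $n=b(1+\eta_K)/r$, and it creates at most $n\delta$ correction bits per user.

Run many blocks, and include the corrections of each block in the messages of the next. Send the corrections of the last block by time division, and decode backwards. As the number of blocks grows, the rate per user approaches at least
\begin{align*}
\frac{\log(KP/\Delta^2)-3}{1+\eta_K}-\delta.
\end{align*}
Letting $K\to\infty$ and then $\Delta\to\infty$ gives $\liminf_K\Cg/K\ge\log e$.

\subsection{Converse with Output Feedback}\label{app:conv1}
We state the degraded broadcast bound in a form that will also be used for Theorem~\ref{T2}.

\begin{Lem}\label{L:bc}
Let $\cS$ be a set of $m$ users with independent messages $W_k$. Let the input vector $X(t)$ be any function of these messages, of $\bH^{t-1}$ and of all past outputs, with $\frac1n\sum_t\E\|X(t)\|^2\le S'$. Then
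\begin{align*}
\frac1m\sum_{k\in\cS}I(W_k;Y_k^n|\bH^n)\le\frac{n\log(1+S')}{\eta_m}.
\end{align*}
\end{Lem}

\begin{IEEEproof}
Number the users in $\cS$ as $1,\dots,m$, and define
\begin{align*}
\phi_i=h(Y_{[i]}^n|W_{[i-1]},\bH^n)-in\log\pi e,\qquad
\psi_i=h(Y_{[i]}^n|W_{[i]},\bH^n)-in\log\pi e.
\end{align*}
Then $\psi_i\ge0$ and $\phi_1\le n\log(1+S')$. Since the messages are independent, $\phi_i-\psi_i\ge I(W_i;Y_i^n|\bH^n)$. For $i<m$, put $\Omega(t)=(Y_{[i]}^{t-1},W_{[i]},\bH^{t-1})$. We have
\begin{align}
h(Y_{[i+1]}^n|W_{[i]},\bH^n)&\le\sum_th(Y_{[i+1]}(t)|\Omega(t),\bH(t))\label{c1}\\
&\le\frac{i+1}i\sum_th(Y_{[i]}(t)|\Omega(t),\bH(t))\label{c2}\\
&=\frac{i+1}i\,h(Y_{[i]}^n|W_{[i]},\bH^n),\label{c3}
\end{align}
where
\begin{itemize}
\item (\ref{c1}) is the chain rule with some conditioning removed;
\item (\ref{c2}) is Han's inequality \cite[Thm.~17.6.1]{CT}: the rows of $\bH(t)$ and their noise samples are i.i.d. and independent of $(X(t),\Omega(t))$, so all sets of $i$ outputs have the same conditional entropy; and
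\item (\ref{c3}) holds because later channel states are independent of everything up to time $t$.
\end{itemize}
Hence $\phi_{i+1}/(i+1)\le\psi_i/i$, and
\begin{align*}
\sum_{i=1}^m\frac{I(W_i;Y_i^n|\bH^n)}i\le\sum_{i=1}^m\frac{\phi_i-\psi_i}i\le\phi_1\le n\log(1+S').
\end{align*}
Averaging over all numberings of $\cS$ proves the lemma.
\end{IEEEproof}

With $\cS=[K]$, Fano's inequality gives
\begin{align*}
\Cf\le\Cg\le\frac{K\log(1+KP)}{\eta_K}=(\log e+o(1))K.
\end{align*}
This completes the proof of Theorem~\ref{T1}.

\subsection{Converse without Output Feedback}\label{app:conv2}
Fix any code of length $n$ that uses only delayed CSIT. We will construct a smaller network in which each transmitter superposes about $\ln K/\ln\ln K$ independent copies of its codeword, at different amplitudes. Each amplitude contributes about as much information as the original code, while Lemma~\ref{L:bc} bounds the total by a constant.

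\subsubsection{Entropy inequalities}
Let $B_{kj}=(h_{kj}(t)X_j(t))_{t\le n}\in\mathbb C^n$. This vector is a function of $(W_j,\bH^n)$. Hence $B_{k1},\dots,B_{kK}$ and the noise are independent given $\bH^n$. This is where the absence of output feedback is used. A \emph{copy} of $B_{kj}$ is obtained from a fresh independent message and the same $\bH^n$.

The \emph{power} of a random vector $U\in\mathbb C^n$ is $\E\|U\|^2/n$. Since $\bH(t)$ is independent of $X(t)$, the sum $\sum_{j\in\cG}B_{kj}$ has power at most $|\cG|P$. The symbols $Z,Z'$ denote independent $\CN(0,I_n)$ vectors.

Let $U$ and $V$ have finite power and be independent given $\bH^n$, and let $V$ include an independent Gaussian noise term. Define
\begin{align*}
\mi UV=\frac1nI(U;U+V|\bH^n)=\frac1n\big(h(U+V|\bH^n)-h(V|\bH^n)\big)\ge0.
\end{align*}
This quantity is unchanged if $U$ and $V$ are multiplied by the same nonzero scalar. If $U$ has power $p$, then $\mi U{\sigma Z}\le\log(1+p/\sigma^2)$. For conditionally independent $U,U',V,V'$ and scalars $a,b$, we have
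\begin{align}
\mi U{V+U'}&\le\mi UV,\label{p1}\\
\mi{U+U'}V&=\mi U{V+U'}+\mi{U'}V,\label{p2}\\
\mi{U+U'}V&\le\mi UV+\mi{U'}V,\label{p3}\\
\mi UV&\le\mi U{V+U'}+\mi{U'}V,\label{p4}\\
\mi{(a+b)U}{V+V'}&\le\mi{aU}V+\mi{bU}{V'},\label{p5}
\end{align}
where
\begin{itemize}
\item (\ref{p1}) is data processing, and (\ref{p2}) is immediate from the definition;
\item (\ref{p3}) follows from (\ref{p1}) and (\ref{p2});
\item (\ref{p4}) follows by writing (\ref{p2}) in both orders; and
\item (\ref{p5}) holds because $aU+V$ and $bU+V'$ are independent given $(U,\bH^n)$. The information that the pair carries about $U$ is thus at most the right side, and adding the two observations cannot increase it.
\end{itemize}

Let $V_k=\sum_{j\ne k}B_{kj}+Z$ be the interference plus noise at Receiver $k$. By Fano's inequality, it suffices to bound
\begin{align*}
\bar I=\frac1K\sum_{k=1}^K\mi{B_{kk}}{V_k}
\end{align*}
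uniformly over codes. The next lemma says that $V_k$ hides a copy of a typical interferer, even after amplification by a large integer.

\begin{Lem}\label{L:absorb}
Let $B_{kj}'$ be a copy of $B_{kj}$. For every $k$ and every integer $1\le a\le K-1$,
\begin{align*}
\frac1{K-1}\sum_{j\ne k}\mi{aB_{kj}'}{V_k}\le\frac{2a^2\log(1+KP)}{K-1}.
\end{align*}
\end{Lem}

\begin{IEEEproof}
Let $s=\lfloor(K-1)/a\rfloor\ge(K-1)/(2a)$, and write $B_\cG=\sum_{i\in\cG}B_{ki}$. Choose disjoint $s$-element sets $\cG_1,\dots,\cG_a\subseteq[K]\setminus\{k\}$ uniformly at random. Write $Z=Z^{(1)}+\dots+Z^{(a)}$ with independent $\CN(0,I_n/a)$ terms. By (\ref{p1}) and (\ref{p5}),
\begin{align}
\mi{aB_{kj}'}{V_k}\le\sum_{c=1}^a\mi{B_{kj}'}{B_{\cG_c}+Z^{(c)}}.\label{split}
\end{align}
In term $c$, remove $j$ from $\cG_c$ if it is present, and a uniformly random element otherwise. By (\ref{p1}), the term does not decrease. The remaining set is a uniform $(s-1)$-element subset of $[K]\setminus\{k,j\}$, so the copy $B_{kj}'$ may be replaced by $B_{kj}$.

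Averaged over $j$ and the random sets, term $c$ is therefore at most the mean, over uniform $s$-element sets $\cG\subseteq[K]\setminus\{k\}$, of
\begin{align*}
\frac1s\sum_{j\in\cG}\mi{B_{kj}}{B_{\cG\setminus\{j\}}+Z^{(c)}}\le\frac1s\mi{B_\cG}{Z^{(c)}}\le\frac{\log(1+asP)}s.
\end{align*}
The first inequality follows from (\ref{p2}) and (\ref{p1}). Since $as\le K$, summing the $a$ terms of (\ref{split}) proves the lemma.
\end{IEEEproof}

\subsubsection{Proof of (\ref{delayed})}
Set
\begin{align*}
m=\lceil\sqrt K\rceil,\qquad L=\lceil\sqrt{\ln K}\rceil+1,\qquad\sigma=K^{-1/8}.
\end{align*}
Let $\ell$ be the largest integer such that $\Lambda=L^\ell\le K^{1/8}/\ln K$. Then
\begin{align}
\ell=(1+o(1))\frac{\ln K}{4\ln\ln K}.\label{ell}
\end{align}
For a set $\cS$ of $m$ users and a complex number $\omega$ with $|\omega|=1$, consider the following auxiliary network:
\begin{itemize}
\item Every direct gain $h_{kk}(t)$ is multiplied by $\omega$, and the noise variance is $\sigma^2$.
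\item Transmitter $j\in\cS$ has $\ell$ independent messages. It runs its original encoder on each of them, using the original matrices $\bH^{t-1}$, and obtains $X_j^{(0)}(t),\dots,X_j^{(\ell-1)}(t)$. It sends $\sum_{i<\ell}L^iX_j^{(i)}(t)$.
\item The other transmitters are silent.
\end{itemize}
Receiver $k\in\cS$ observes $\omega\tilde B_{kk}+M_k+\sigma Z$, where
\begin{align*}
\tilde B_{kj}=\sum_{i<\ell}L^iB_{kj}^{(i)},\qquad M_k=\sum_{j\in\cS\setminus\{k\}}\tilde B_{kj},
\end{align*}
and the $B_{kj}^{(i)}$ are independent copies of $B_{kj}$.

The rotated channel matrices still satisfy A1, and each determines the original matrix of its slot. The total power is at most $m\Lambda^2P$. So Lemma~\ref{L:bc} applies, and for every such $\omega$ it gives
\begin{align}
\frac1m\sum_{k\in\cS}\mi{\omega\tilde B_{kk}}{M_k+\sigma Z}\le\beta,\qquad
\beta=\frac{\log(1+m\Lambda^2P/\sigma^2)}{\eta_m}\le(2+o(1))\log e.\label{aux}
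\end{align}

Choose $\omega_1,\omega_2$ of modulus one with $\omega_1+\omega_2=L^{1-\ell}$. After reversing the numbering of the copies, $L^{1-\ell}\tilde B_{kk}$ equals $U_k=\sum_{i<\ell}L^{-i}B_{kk}^{(i)}$. Let $M_k'$ be a copy of $M_k$, and let $\tilde V_k=M_k+M_k'+\sqrt2\sigma Z'$. Applying (\ref{p5}) and then (\ref{aux}) for $\omega_1$ and $\omega_2$, we obtain
\begin{align}
\frac1m\sum_{k\in\cS}\mi{U_k}{\tilde V_k}\le2\beta.\label{two}
\end{align}

We now separate the $\ell$ amplitudes. Define
\begin{align*}
E_{k,i}=L^i\tilde V_k+T_{k,i},\qquad T_{k,i}=\sum_{i<i'<\ell}L^{i-i'}B_{kk}^{(i')}.
\end{align*}
All copies and noises in $E_{k,i}$ are taken independent of $(B_{kk},V_k)$ given $\bH^n$. By (\ref{p2}) and scale invariance,
\begin{align}
\mi{U_k}{\tilde V_k}=\sum_{i<\ell}\mi{B_{kk}}{E_{k,i}}.\label{scales}
\end{align}
By (\ref{p4}) and (\ref{p1}), for each $i$,
\begin{align}
\mi{B_{kk}}{V_k}\le\mi{B_{kk}}{V_k+E_{k,i}}+\mi{E_{k,i}}{V_k}\le\mi{B_{kk}}{E_{k,i}}+\mi{E_{k,i}}{V_k}.\label{compare}
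\end{align}

It remains to show that the last term is small. By Minkowski's inequality, $T_{k,i}$ has power at most $P/(L-1)^2\le P/\ln K$. The noise in $E_{k,i}$ has power at most $2\sigma^2\Lambda^2\le2/\ln^2K$. Hence (\ref{p3}) and (\ref{p1}) give
\begin{align}
\mi{E_{k,i}}{V_k}\le2\sum_{j\in\cS\setminus\{k\}}\sum_{i'<\ell}\mi{L^{i+i'}B_{kj}'}{V_k}+\log\Big(1+\frac P{\ln K}+\frac2{\ln^2K}\Big).\label{small}
\end{align}
Choose $\cS$ uniformly among the $m$-element sets, and $k$ uniformly in $\cS$. Then $k$ is uniform on $[K]$, and $\cS\setminus\{k\}$ is a uniform $(m-1)$-element subset of the other users. Each $L^{i+i'}$ is an integer not exceeding $\Lambda^2\le K-1$. By Lemma~\ref{L:absorb}, the mean of the right side of (\ref{small}) is at most
\begin{align*}
\frac{4m\ell\Lambda^4\log(1+KP)}{K-1}+O\Big(\frac1{\ln K}\Big)=O\Big(\frac1{\ln K}\Big),
\end{align*}
since $m\Lambda^4\le2K/\ln^4K$.

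Finally, average (\ref{compare}) over $\cS$, $k$ and $i$. Using (\ref{scales}), (\ref{two}), (\ref{aux}) and (\ref{ell}), we obtain
\begin{align*}
\bar I\le\frac{2\beta}\ell+O\Big(\frac1{\ln K}\Big)\le(16\log e+o(1))\frac{\ln\ln K}{\ln K}.
\end{align*}
This bound depends neither on $n$ nor on the code, which proves Theorem~\ref{T2}.

{\bf Remark 3}: The proof is unchanged if $X_j(t)$ is a vector and $h_{kj}(t)$ is a row of i.i.d. $\CN(0,1)$ gains. Thus Theorem~\ref{T2} holds for any number of antennas at each transmitter, even one that grows with $K$.

\begin{thebibliography}{99}
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar. Interference alignment and degrees of freedom of the $K$-user interference channel. \emph{IEEE Trans. Inf. Theory}, 54(8), 2008.
\bibitem{Nazer} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath. Ergodic interference alignment. \emph{IEEE Trans. Inf. Theory}, 58(10), 2012.
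\bibitem{JafarErg} S.~A. Jafar. The ergodic capacity of phase-fading interference networks. \emph{IEEE Trans. Inf. Theory}, 57(12), 2011.
\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse. Completely stale transmitter channel state information is still very useful. \emph{IEEE Trans. Inf. Theory}, 58(7), 2012.
\bibitem{Maleki} H.~Maleki, S.~A. Jafar, and S.~Shamai. Retrospective interference alignment over interference networks. \emph{IEEE J. Sel. Topics Signal Process.}, 6(3), 2012.
\bibitem{AGK1} M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani. On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT. arXiv:1109.4314.
\bibitem{Castanheira} D.~Castanheira, A.~Silva, and A.~Gameiro. Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters. \emph{IEEE Trans. Inf. Theory}, 63(3), 2017.
\bibitem{Seif} M.~Seif, R.~Tandon, and M.~Li. Secure retrospective interference alignment. arXiv:1801.03494.
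\bibitem{TMPS} R.~Tandon, S.~Mohajer, H.~V. Poor, and S.~Shamai. Degrees of freedom region of the MIMO interference channel with output feedback and delayed CSIT. arXiv:1109.5373.
\bibitem{VV} C.~S. Vaze and M.~K. Varanasi. The degrees of freedom region of the MIMO interference channel with Shannon feedback. arXiv:1109.5779.
\bibitem{TMPSX} R.~Tandon, S.~Mohajer, H.~V. Poor, and S.~Shamai. On X-channels with feedback and delayed CSI. arXiv:1201.6313.
\bibitem{AGK2} M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani. Interference and X networks with noisy cooperation and feedback. arXiv:1201.5805.
\bibitem{KC} M.~G. Kang and W.~Choi. Ergodic interference alignment with delayed feedback. arXiv:1303.3100.
\bibitem{VahidBC} A.~Vahid, M.~A. Maddah-Ali, and A.~S. Avestimehr. Approximate capacity region of the MISO broadcast channels with delayed CSIT. arXiv:1405.1143.
\bibitem{He} C.~He, S.~Yang, and P.~Piantanida. A novel transmission scheme for the $K$-user broadcast channel with delayed CSIT. arXiv:1705.05255.
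\bibitem{VahidIC} A.~Vahid, M.~A. Maddah-Ali, and A.~S. Avestimehr. Capacity results for binary fading interference channels with delayed CSIT. arXiv:1301.5309.
\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans. Inf. Theory}, 60(5), 2014.
\bibitem{JCM} M.~Ji, G.~Caire, and A.~F. Molisch. Fundamental limits of caching in wireless D2D networks. \emph{IEEE Trans. Inf. Theory}, 62(2), 2016.
\bibitem{LMYA} S.~Li, M.~A. Maddah-Ali, Q.~Yu, and A.~S. Avestimehr. A fundamental tradeoff between computation and communication in distributed computing. \emph{IEEE Trans. Inf. Theory}, 64(1), 2018.
\bibitem{KM} I.~Kontoyiannis and M.~Madiman. Sumset and inverse sumset inequalities for differential entropy and mutual information. \emph{IEEE Trans. Inf. Theory}, 60(8), 2014.
\bibitem{EO} R.~H. Etkin and E.~Ordentlich. The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients. \emph{IEEE Trans. Inf. Theory}, 55(11), 2009.
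\bibitem{BS} Z.~Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Springer, 2nd edition, 2010.
\bibitem{WZ} A.~D. Wyner and J.~Ziv. The rate-distortion function for source coding with side information at the decoder. \emph{IEEE Trans. Inf. Theory}, 22(1), 1976.
\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.
\end{thebibliography}
\end{document}
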